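\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Baryonic Charges at Large $N$:\\[0.3em] The Master Volume from Necklace Quivers}
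\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hosseini and Zaffaroni conjectured that the Legendre transform of the master volume of a toric Sasaki--Einstein seven-manifold is the large-$N$ $S^3$ free energy of the dual theory, baryonic R-charges included. This baryonic dependence has so far been reproduced in field theory only for the twisted index of $Q^{1,1,1}/\bZ_k$. We derive it, for both the free energy and the twisted index and for all positive R-charges, in flavored necklace quivers with any number of nodes. The dual geometries include infinite toric and non-toric families, among them smooth tri-Sasakian manifolds of arbitrary second Betti number. Within the standard large-$N$ ansatz the saddle point exists and is unique. It selects a resolution of the singularities, which removes an ambiguity of the gravitational construction and leads to third-order phase transitions. For the flavored $\bC^3$ quiver we also prove the free energy formula directly from the matrix integral.
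\end{abstract}

\tableofcontents

\section{Introduction}

The microstates of static BPS black holes in AdS$_4\times\SE_7$ are counted by the topologically twisted index of the dual theory on $\Sigma_\fg\times S^1$ \cite{BHZ}. For non-chiral quivers at large $N$, the logarithm of the index is determined by the $S^3$ free energy \cite{HZ16},
\be\label{I0}
 \cI(\Delta,\fn)=-\frac12\,\fn\cdot\frac{\partial F_{S^3}(\Delta)}{\partial\Delta}\,.
\ee
Its critical value in the trial R-charges $\Delta$ is the entropy of the black hole with magnetic fluxes $\fn$. The global symmetries are \emph{mesonic} if they come from isometries of $\SE_7$, and \emph{baryonic} if they come from its homology. The standard large-$N$ saddle points \cite{HKPT,MS,JKPS} depend only on mesonic charges, although black holes with baryonic fluxes exist \cite{HPZ}.

Hosseini and Zaffaroni \cite{HZletter,HZ} showed that, for toric $\SE_7$, the gravitational entropy function of \cite{CGMS,GMS} has the form \eqref{I0} for all fluxes. The role of the free energy is played by a constrained Legendre transform $\cV_7(\Delta)$ of the master volume. They conjectured that
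\be\label{conj}
 F_{S^3}(\Delta)=\frac{(4\pi)^3}{\sqrt{b_1}}\,\cV_7(\Delta)
\ee
holds in field theory, where $b_1$ is the normalization of the Reeb vector. Three problems were left open. No saddle point with this baryonic dependence was known. The function $\cV_7(\Delta)$ involves undetermined signs and, for a singular link, a choice of resolution. Finally, the construction was limited to toric cones.

Recently Zhang \cite{Zhang} made progress on the first problem. The abelian factors of the gauge group encode the boundary conditions for the baryonic vector fields in AdS$_4$ \cite{Witten,BRS}. Zhang ungauged two $\U(1)$ factors of the chiral quiver for $Q^{1,1,1}/\bZ_k$, and found a Bethe solution with two new parameters that act as K\"ahler moduli. With two branch integers inferred numerically, this solution reproduces the entropy function of \cite{HZ}. The extension to other theories was stated there as an expectation.

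In this paper we carry out this extension for necklace Chern--Simons quivers with arbitrary levels summing to zero and arbitrary numbers of flavors. Following the lesson of \cite{BRS,Zhang}, we change the abelian gauging: the nodes are $\SU(N)$, and the $\U(1)$ of each flavor group is gauged. We obtain three results.
\begin{enumerate}
\item Equations \eqref{conj} and \eqref{I0} hold for all positive R-charges. This covers the geometries $\cC\times\bC$ (with $\cC$ the conifold), flavored $\bC^3$ and $Q^{1,1,1}$ studied in \cite{HZ}, and the toric flavored ABJM models of \cite{BCC}.
\item The same equations hold for non-toric cones. These include the cones over smooth tri-Sasakian manifolds with any number of baryonic symmetries.
\item The saddle point exists and is unique. The R-charges therefore determine the signs and the resolution, and $F_{S^3}$ is only piecewise analytic.
\end{enumerate}

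Our strategy is to represent the eigenvalue distribution by a convex polygon. The saddle point equations then prescribe the areas of certain cells of the polygon, and these are exactly the equations of the Legendre transform. For mesonic R-charges such polygons are known from operator counting \cite{GHP1,GHP2} and, on a locus of special R-charges, from the Fermi gas \cite{MP,Kubo,HKP}. Our existence and uniqueness argument adapts the classical solution of the Minkowski problem for polytopes \cite{Schneider}.

As in \cite{HKPT,JKPS,BHZ,HZ16}, ``large-$N$ limit'' means the contribution of the saddle point, or Bethe vacuum, in which the eigenvalues scale as $N^{1/2}$. We do not prove in general that it dominates. For the $S^3$ partition function of the flavored $\bC^3$ quiver we do prove it.

Section \ref{sec:extr} contains the general derivation. Section \ref{sec:ex} works out examples, and section \ref{sec:BH} applies them to black holes. Open questions are collected in section \ref{sec:disc}. The appendix gives the proof for the flavored $\bC^3$ quiver.

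\section{The extremization problem}\label{sec:extr}

We first define the theories and compute the master volume of their moduli spaces. We then take the large-$N$ limit and show that the two extremization problems coincide. Throughout, $x_+=\max(x,0)$, and $|\cdot|$ denotes the length or area of a set.

\subsection{The quivers}\label{sec:quivers}

Fix an integer $h\ge1$, and consider polynomials $f(z,w)$ of the form $w$ or $z-\tau w^h$. The quiver has nodes $j\in\bZ_G$, with gauge group $\SU(N)$, level $k_j=n_j-n_{j-1}$ and an adjoint $\Phi_j$. The link from $j$ to $j+1$ carries conjugate bifundamentals $A_j,B_j$ and is labelled by one such polynomial $f_j$. The superpotential is the one for branes at the threefold $UV=\prod_jf_j(z,w)$ \cite{Uranga,CKV}, and the abelian F-terms are solved by $A_jB_j=f_j(z,w)$.\footnote{Let $M=B_{j-1}A_{j-1}$ and $M'=A_jB_j$. Node $j$ contributes the trace of $\Phi_j(M'-M)+\frac{\tau_j-\tau_{j-1}}{h+1}\Phi_j^{h+1}$ if neither adjacent label is $w$, and of $\Phi_j(M-M')$ if both are. It contributes $MM'+\frac{\tau_j}{h+1}M^{h+1}+\Phi_j^2$ if only $f_{j-1}=w$, and $-MM'-\frac{\tau_{j-1}}{h+1}(M')^{h+1}+\Phi_j^2$ if only $f_j=w$.}

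The R-charges satisfy $\Delta_z+\Delta_w=2$, and also $\Delta_z=h\Delta_w$ if some $\tau\neq0$ occurs. Writing $D_j\in\{\Delta_z,\Delta_w\}$ for the R-charge of $f_j$, we have
\be\label{Rch}
 \Delta_{A_j}+\Delta_{B_j}=D_j\,,\qquad
 \Delta_{\Phi_j}=2-\tfrac12(D_{j-1}+D_j)\,,\qquad
 c\equiv\Delta_z\Delta_w=D_j(2-D_j)\,.
\ee

As in \cite{BCC,Jafferis09}, we add $r_X\geq0$ flavors with superpotential $\tilde q_XXq_X$. Here $X$ is one of the $A_j$, one of the $B_j$, or an adjoint operator $f(z,w)$ at some node. Parity anomalies cancel if $n_j+\frac12(r_{A_j}+r_{B_j})\in\bZ$. Whenever $r_X>0$ we gauge the symmetry $\U(1)_X$ under which $q_X$ and $\tilde q_X$ have opposite unit charges. The gauge group is thus
\be\label{gauge}
 \prod_j\SU(N)_{k_j}\times\prod_{X:\,r_X>0}\U(1)_X\,.
\ee
We assume that at least one $k_j$ or $r_X$ is nonzero.

These data define a collection of polygons. Each link, and each chosen adjoint operator, is a \emph{block} $I$, with a polynomial $f_I$ of R-charge $D_I$. Each $X$ in the block gives two vertices $a=X^\pm$, which are identified if $r_X=0$:
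\be\label{vertices}
 \vec v_{A_j^\pm}=\bigl(-n_j\pm\tfrac12r_{A_j},\,1\bigr)\,,\qquad
 \vec v_{B_j^\pm}=\bigl(\pm\tfrac12r_{B_j},\,0\bigr)\,,\qquad
 \vec v_{f^\pm}=\bigl(\pm\tfrac12r_f,\,0\bigr)\,.
\ee
Up to a translation, the vertices $a\in I$ span a lattice polygon $P_I$, possibly degenerate.

The quarks have R-charge $1-\Delta_X/2$. The R-symmetry can also mix with the topological symmetry of $\U(1)_X$, with a coefficient that we call $N\Delta_X^{\rm top}$. All these parameters are encoded in one number $\Delta_a$ per vertex:
\be\label{dict}
 \Delta_X=\sum_{a\in\{X^+,X^-\}}\Delta_a\,,\qquad
 \Delta_X^{\rm top}=\frac{r_X}{2}\bigl(\Delta_{X^+}-\Delta_{X^-}\bigr)\,,\qquad
 \sum_{a\in I}\Delta_a=D_I\,.
\ee
The baryon $\det A_j$ has R-charge $N\Delta_{A_j}$, and the two minimal monopoles of $\U(1)_X$ have R-charges $Nr_X\Delta_{X^\pm}$. Our only assumption on the R-charges is that $\Delta_z$, $\Delta_w$ and all the $\Delta_a$ are positive.

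\subsection{The master volume}\label{sec:master}

Introduce a coordinate $Z_a$ for each of the $d$ vertices, and set
\be\label{CY}
 \cM=\Bigl\{(z,w,Z_a)\in\bC^{d+2}\ :\ \prod_{a\in I}Z_a=f_I(z,w)\ \text{ for all } I\Bigr\}\,,\qquad
 {\rm CY}_4=\cM/\!/\bT\,.
\ee
Here $\bT\subset\U(1)^d$ is the subgroup that preserves the monomials $\prod_{a\in I}Z_a$ and $\prod_aZ_a^{\vec v_a\cdot\vec u}$, $\vec u\in\bZ^2$, with the polygons translated to be integral. Its generators $B^{(r)}$ obey $\sum_{a\in I}B^{(r)}_a=0$ and $\sum_aB^{(r)}_a\vec v_a=0$.

For $\vec u=(t,p)\in\mathbb R^2$ and real parameters $\lambda_a$, define
\be\label{defs}
 L_a=\vec v_a\cdot\vec u-\lambda_a\,,\qquad
 \nu_a=L_a-\min_{a'\in I}L_{a'}\quad(a\in I)\,,\qquad
 E=\sum_a\Delta_a\nu_a\,,\qquad
 \mu=-\sum_a\Delta_a\lambda_a\,.
\ee
The polynomials on $\cM$ form a free $\bC[z,w]$-module, generated by the monomials that omit at least one $Z_a$ from each block. For integer $\lambda_a$, those with the $\bT$-charges of $\prod_aZ_a^{-\lambda_a}$ therefore have the basis
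\be\label{basis}
 z^{i}w^{i'}\prod_aZ_a^{\nu_a(\vec u)}\,,\qquad i,i'\ge0\,,\quad\vec u\in\bZ^2\,,
\ee
with R-charges $i\Delta_z+i'\Delta_w+E(\vec u)$.

For $\lambda=0$, \eqref{basis} is the chiral ring of a single M2-brane, as constructed in \cite{BCC,Jafferis09}. Each field $X$ is the product of its $Z_a$, and the bare monopoles are $T^\pm=\prod_XZ_{X^\pm}^{r_X}$, so that $T^+T^-=\prod_XX^{r_X}$. The monomials \eqref{basis} are the gauge invariant dressings of the monopole of flux $t$.

If there are exactly two blocks, with $f=z$ and $f=w$, the cone is toric. Its fan is generated by
\be\label{fan}
 v^a=(1,0,\vec v_a)\quad(a\in P_z)\,,\qquad v^a=(1,1,\vec v_a)\quad(a\in P_w)\,,
\ee
and the $\Delta_a$ are the variables of \cite{HZ}. This case consists of the flavored $\bC^3$ and flavored ABJM quivers, with up to four baryonic symmetries. In general only a $\U(1)^3$ action is guaranteed.

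When the $f_I$ are distinct, $\bT$ accounts for all baryonic symmetries. Indeed, each $\{Z_a=0\}$ is then an irreducible divisor of CY$_4$. The complement of these divisors is $(\bC^2\setminus\{\prod_If_I=0\})\times(\bC^*)^2$, which has trivial class group. The divisors thus generate the class group of the cone, with one relation per block and two more from $(\bC^*)^2$, so its rank is $\dim\bT$. When some $f_I$ coincide, our results still hold, but the quiver may display only part of the baryonic symmetry.

Let the Reeb vector $b$ act on each coordinate with weight $b_1/2$ times its R-charge. The K\"ahler quotient \eqref{CY}, at the level set by $\lambda$, has transverse K\"ahler class $[J]=-2\pi\sum_a\lambda_ac_a$, where $c_a$ is dual to $\{Z_a=0\}$. The master volume \cite{GMS} is $\cV=\int\eta\wedge J^3/3!$, with $\eta$ the one-form dual to $b$. We claim that
\be\label{master}
 \boxed{\ \cV(\lambda,b)=\frac{2(2\pi)^4}{b_1}\,\cJ(\lambda)\,,\qquad
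 \cJ(\lambda)\equiv\frac1c\int\rd^2u\,(\mu-E)_+\,.\ }
\ee

To see this, take $\lambda$ rational and $b$ quasi-regular, with generic orbits of length $2\pi/q$. The orbit space is a threefold polarized by $J/2\pi$. For large and divisible $s$, the sections of the $s$-th power of the polarization are the polynomials on $\cM$ with the charges of $\prod_aZ_a^{-s\lambda_a}$. In particular they have R-charge $s\mu$. By Riemann--Roch their number is asymptotic to $s^3q\cV/(2\pi)^4$. At fixed $\bT$-charge the R-charges are spaced by $2q/b_1$, so the number of polynomials per unit R-charge is $s^3b_1\cV/(2(2\pi)^4)$. On the other hand, \eqref{basis} shows that the number with R-charge below $s\mu'$ is asymptotic to $\frac{s^4}{2c}\int\rd^2u\,(\mu'-E)_+^2$. The corresponding density at $\mu'=\mu$ is $s^3\cJ$. This gives \eqref{master}, and general $b$ and $\lambda$ follow by continuity.

In the toric case there is a direct check. By \cite{GMS}, $\cV=(2\pi)^4\int\rd^4y\,\delta(b\cdot y)$ over the region $v^a\cdot y\ge\lambda_a$, and here $b=\frac{b_1}2\sum_a\Delta_av^a$. In the coordinates $\vec u$ and $s_I=\min_{a\in I}(v^a\cdot y-\lambda_a)\geq0$ we have $2b\cdot y/b_1=\Delta_zs_z+\Delta_ws_w+E-\mu$. Integrating over $s_z$ and $s_w$ gives \eqref{master}.

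Note that \eqref{master} is an actual volume for every $\lambda$, and is piecewise cubic. It agrees with the cubic polynomial that \cite{HZ} assign to a resolution of the link when $\lambda$ lies in the K\"ahler cone of that resolution.

\subsubsection{The Legendre transform}\label{sec:legendre}

Following \cite{HZ}, $\cV_7(\Delta)$ is the value of $\cV$ on a solution of $\Delta_a=-\frac2N\partial\cV/\partial\lambda_a$. After rescaling $\lambda$ by $\sqrt{b_1N}/8\pi^2$, these equations become $\partial\cJ/\partial\lambda_a=-\Delta_a$. Since $\cJ$ is homogeneous of degree three, its value $\cJ_*$ on a solution satisfies
\be\label{VJ}
 \mu=3\cJ_*\,,\qquad \cV_7(\Delta)=\frac{\sqrt{b_1}\,N^{3/2}}{(4\pi)^2}\,\cJ_*\,.
\ee

The equations have a simple meaning in the plane. The function $E$ is convex, and it grows linearly at infinity because the polygons are not all parallel segments. Hence $\Omega=\{E\le\mu\}$ is a bounded convex polygon. Each block $I$ divides it into \emph{cells} $\Omega_a=\Omega\cap\{\nu_a=0\}$, $a\in I$. From
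\be\label{psi}
 \mu-E=\sum_ID_I\min_{a\in I}L_a-\sum_a\Delta_a\vec v_a\cdot\vec u
\ee
we see that $\cJ$ is continuously differentiable where it is positive, with $\partial\cJ/\partial\lambda_a=-D_I|\Omega_a|/c$. The Legendre equations are therefore
\be\label{cells}
 \boxed{\ D_I\,|\Omega_a|=c\,\Delta_a\qquad\text{for all $I$ and all $a\in I$}\,.\ }
\ee
They are invariant under the gauge transformations $\lambda_a\to\lambda_a+\vec v_a\cdot\vec u_0+s_I$ that preserve $\mu$, which only translate $\Omega$. The gauge invariant data are $\mu$ and the baryonic moduli $\bar\lambda^{(r)}=\sum_aB_a^{(r)}\lambda_a$.

\emph{For all positive R-charges, \eqref{cells} has exactly one solution with $\cJ>0$, up to gauge transformations, and}
\be\label{min}
 \boxed{\ \cJ_*^{\,2}=\min_{\lambda:\ \cJ>0}\ \frac{\mu(\lambda)^3}{27\,\cJ(\lambda)}\,.\ }
\ee

We first prove existence. The function $\min_{\vec u}E$ is continuous and positively homogeneous in $\bar\lambda$, and is positive unless $\bar\lambda=0$. On the slice $\mu=1$, $\cJ$ is thus a continuous function of $\bar\lambda$ with compact support, positive at $\bar\lambda=0$. At its maximum, $\partial\cJ/\partial\lambda_a=-3\cJ\Delta_a$ by Lagrange's rule and Euler's identity. Rescaling $\lambda$ gives a solution.

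Next, $c\cJ$ is the volume of the convex body $K_\lambda=\{(\vec u,s):0\le s\le\mu-E\}$. Since \eqref{psi} is jointly concave in $(\vec u,\lambda)$,
\be
 K_{(\lambda+\lambda')/2}\supset\tfrac12(K_\lambda+K_{\lambda'})\,.
\ee
The Brunn--Minkowski inequality \cite{Schneider} then shows that $\cJ^{1/3}$ is concave where it is positive. Any solution of \eqref{cells} rescales to a critical point of $\cJ$ on $\mu=1$, which must be a global maximum. Together with $\mu=3\cJ_*$, this proves \eqref{min}.

Finally, let $\lambda$ and $\lambda'$ be two maxima. Equality then holds in the Brunn--Minkowski inequality, so $K_\lambda$ and $K_{\lambda'}$ are translates. Both have their base on $s=0$, so after a gauge transformation $K_\lambda=K_{\lambda'}=K_{(\lambda+\lambda')/2}$. At each point of $\Omega$, every concave term $\min_{a\in I}L_a$ in \eqref{psi} must then be affine between $\lambda$ and $\lambda'$. This means that $\lambda$ and $\lambda'$ have a common minimizing vertex there. The continuous function $\min_IL_a-\min_IL'_a$ thus takes values in the finite set $\{\lambda'_a-\lambda_a\}$, and is constant on $\Omega$. Every cell has positive area, so $\lambda'_a-\lambda_a$ depends only on the block. This is a gauge transformation, which completes the proof.

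\subsection{The large-$N$ free energy}\label{sec:largeN}

Localization gives \cite{Jafferis10,HHL}
\be\label{Z}
 Z_{S^3}=\int\frac{\rd\sigma}{N!^G}\,\exp\Bigl[\ii\pi\sum_jk_j\Tr\sigma_j^2+2\pi N\sum_X\Delta_X^{\rm top}\sigma_X+\sum_{e,\varpi}\ell\bigl(1-\Delta_e+\ii\varpi(\sigma)\bigr)\Bigr]\,,
\ee
where $\ell'(x)=-\pi x\cot\pi x$ and $\ell(0)=0$. The sum runs over multiplets $e$ and their weights $\varpi$. Vector multiplets are included as fields of R-charge 2 whose weights are the roots.

We use the ansatz of \cite{HKPT}, and let the abelian scalars grow at the same rate:
\be\label{ansatz}
 \sigma_j=N^{1/2}t+\ii y_j(t)\,,\qquad \sigma_X=N^{1/2}m_X\,,\qquad\int\rd t\,\rho(t)=1\,.
\ee
Here $\rho$ is the eigenvalue density. The $y_j$ enter through the local R-charges $\Delta_e(t)=\Delta_e+\varpi(y(t))$. For $A_j$ and $B_j$ these are
\be\label{alpha}
 \alpha_j=\Delta_{A_j}+y_j-y_{j+1}\,,\quad\beta_j=D_j-\alpha_j\,,\qquad
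 \alpha_j,\beta_j\ge0\,,\quad\sum_j\alpha_j=\sum_j\Delta_{A_j}\,.
\ee
The inequalities state that the eigenvalues do not cross the singularities of $\ell$.

The limit is taken as in \cite{JKPS}, using the expansion
\be\label{ell}
 -\ell(x+\ii s)=\pi x|s|+\frac{\ii\pi}2\sgn(s)\Bigl(s^2-x^2+\frac16\Bigr)+\varepsilon(x,s)\,,\qquad
 \int\rd s\,\varepsilon=-\frac\pi3x^3+\frac\pi6x\,.
\ee
It holds for $|x|\le1$, with $\varepsilon$ exponentially small at large $|s|$.

For the two-index fields, the growing terms cancel because the quiver is non-chiral and $(2-D_{j-1})+(2-D_j)+2(1-\Delta_{\Phi_j})=2$ at every node \cite{JKPS}. This relation also gives $\sum_e(\Delta_e-1)=0$. What remains is $\frac\pi3N^{3/2}\int\rho^2\sum_e(\Delta_e(t)-1)^3$, and
\be\label{cubic}
 \sum_e\bigl(\Delta_e(t)-1\bigr)^3=3c\sum_j\frac{\alpha_j\beta_j}{D_j}\,.
\ee
Indeed, a link contributes $(D_j-1)^3-1+3(2-D_j)\alpha_j\beta_j$, and a vector multiplet contributes $1$. The adjoint $\Phi_j$ contributes $-\frac12(D_{j-1}-1)^3-\frac12(D_j-1)^3$, because $D_{j-1}-1=\pm(D_j-1)$.

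For a pair $q_X,\tilde q_X$, the terms in $s^2$ cancel and \eqref{ell} leaves $\pi N^{3/2}\int\rho\,\Delta_X(t)|t-m_X|$. The Chern--Simons terms give $2\pi N^{3/2}\int\rho\,t\sum_jn_j(\alpha_j-\Delta_{A_j})$.

Tracelessness requires $\int\rho\,t=0$ and $\int\rho\,\alpha_j=\Delta_{A_j}$. We use the first condition to replace $m_X$ by $m_X-t$ in the topological term, and we impose the second with Lagrange multipliers $\xi_j$. The result is
\be\label{func}
 F_{S^3}=2\pi N^{3/2}\int\rd t\,\cL\,,\qquad
 \cL=\frac c2\,\rho^2\sum_j\frac{\alpha_j\beta_j}{D_j}+\rho\,\cU\,,
\ee
where, with $g_X=\frac12r_X|t-m_X|$,
\be\label{U}
 \cU=\sum_j(n_jt+\xi_j)(\alpha_j-\Delta_{A_j})+\sum_X\Bigl[\Delta_X(t)\,g_X+\Delta_X^{\rm top}(t-m_X)\Bigr]\,.
\ee
A common shift of $t$ and the $m_X$ can be absorbed in the $\xi_j$. The condition $\int\rho\,t=0$ only fixes this freedom, and we drop it.

The saddle point equations are the following.
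\begin{enumerate}
\item[(a)] At each $t$, the $\alpha_j$ maximize $\cL$ subject to \eqref{alpha}, and $\rho\ge0$ minimizes $\max_\alpha\cL-\mu\rho$. Here $\mu$ is the multiplier for $\int\rho=1$.
\item[(b)] The integral $\int\rd t\,\cL$ is stationary in $\xi_j$ and $m_X$, and $\int\rho=1$.
\end{enumerate}
Condition (a) is the usual one. The function $\cL$ is strictly concave in $\alpha$, and near $\alpha_j=0$ the exact free energy contains a barrier $\log\alpha_j$. Each $\alpha_j$ is therefore either stationary or pushed against a barrier, and both cases amount to maximization. We will see that $\max_\alpha\cL$ is convex in $\rho$. Minimizing it gives stationarity on the support and fixes the endpoints of the support. The equations for $\xi_j$ and $m_X$ are the new ones. In the $\U(N)$ theory they are replaced by $\xi_j=m_X=0$.

\subsubsection{Comparing with the master volume}\label{sec:compare}

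We now prove our main result. \emph{For all positive R-charges, conditions (a) and (b) determine $\rho$, $\alpha_j$ and $m_X$ uniquely up to a shift of $t$, and on this solution}
\be\label{main}
 \boxed{\ F_{S^3}(\Delta)=4\pi N^{3/2}\cJ_*=\frac{(4\pi)^3}{\sqrt{b_1}}\,\cV_7(\Delta)\,.\ }
\ee

We identify the parameters of the matrix model with the K\"ahler parameters through
\be\label{ident}
 L_{A_j^\pm}=p-n_jt-\xi_j\pm\tfrac12r_{A_j}(t-m_{A_j})\,,\qquad
 L_{X^\pm}=\pm\tfrac12r_X(t-m_X)\quad(X=B_j,\,f)\,,
\ee
up to one additive constant per block. These constants do not affect $E$. We choose them so that the multiplier $\mu$ equals the $\mu$ of \eqref{defs}. Every $\lambda$ arises in this way.

For link $j$, the smallest $L_a$ belongs to $A_j$ when $p<p_j$ and to $B_j$ when $p>p_j$, where
\be
 p_j(t)=n_jt+\xi_j+g_{A_j}-g_{B_j}\,.
\ee
We can therefore write the minimum in two ways,
\be
 -\min_{a\in j}L_a=n_jt+\xi_j-p+g_{A_j}+(p-p_j)_+=g_{B_j}+(p_j-p)_+\,.
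\ee
Weight the first form by $\alpha_j$ and the second by $\beta_j$, and insert the sum in $E=\sum_a\Delta_aL_a-\sum_ID_I\min_IL_a$. For any $\alpha$ obeying \eqref{alpha} the terms linear in $p$ cancel, and we obtain
\be\label{key}
 E(t,p)=\cU(t)+\sum_j\bigl[\alpha_j(p-p_j)_++\beta_j(p_j-p)_+\bigr]\,.
\ee

Now let $\Gamma$ be an interval in $p$. Let $l_j^+$ and $l_j^-$ be the lengths of its parts above and below $p_j$. Then
\be\label{ineq}
 \int_\Gamma\rd p\,\bigl[\alpha_j(p-p_j)_++\beta_j(p_j-p)_+\bigr]\ \ge\ \frac{\alpha_j(l_j^+)^2+\beta_j(l_j^-)^2}2\ \ge\ \frac{\alpha_j\beta_j}{2D_j}\,|\Gamma|^2\,.
\ee
Whether or not $p_j$ lies in $\Gamma$, both inequalities are saturated by
\be\label{alphasol}
 \alpha_j=D_j\,l_j^-/|\Gamma|\,.
\ee
For $|\Gamma|=c\rho$, \eqref{key} and \eqref{ineq} give $\cL\le\frac1c\int_\Gamma E$ for every allowed $\alpha$.

Choose the interval of this length that minimizes $\int_\Gamma E$. Then $E$ takes the same value at its two ends, so
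\be
 0=\int_\Gamma\rd p\,\partial_pE=\sum_j\bigl(\Delta_{A_j}|\Gamma|-D_jl_j^-\bigr)\,.
\ee
This says that \eqref{alphasol} obeys the constraint \eqref{alpha}. The bound is therefore attained:
\be\label{slice}
 \boxed{\ \max_\alpha\cL=\min_{|\Gamma|=c\rho}\ \frac1c\int_\Gamma\rd p\,E(t,p)\,.\ }
\ee

The remaining part of (a) asks us to minimize $\int_\Gamma(E-\mu)$ over intervals of any length. The minimum is attained when $\Gamma$ is the slice of $\Omega$ at fixed $t$. Thus $c\rho(t)$ is the height of the polygon $\Omega$. By \eqref{alphasol}, $\Delta_X(t)/D_I$ is the fraction of this height that lies in the cells of $X$.

We turn to (b). The normalization of $\rho$ gives $|\Omega|=c$. The equations for $\xi_j$ and $m_X$ read
\be\label{beq}
 \int\rd t\,\rho\,\alpha_j=\Delta_{A_j}\,,\qquad
 \int\rd t\,\rho\,\Delta_X(t)\,\sgn(m_X-t)=\Delta_{X^+}-\Delta_{X^-}\,.
\ee
The first, with $|\Omega|=c$, says that the cells of each $X$ have total area $c\Delta_X/D_I$. By \eqref{ident}, $\Omega_{X^+}$ is the part of that region with $t<m_X$. The second equation thus says that $|\Omega_{X^+}|-|\Omega_{X^-}|=c(\Delta_{X^+}-\Delta_{X^-})/D_I$. Together they are exactly the Legendre equations \eqref{cells}.

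One degenerate case must be excluded. The minimizing intervals could be ambiguous on a range of $t$ if $E$ were constant on $\Omega$. But then each concave term in \eqref{psi} would be affine on $\Omega$, and each block would have a single cell of positive area. This contradicts (b), since all $\Delta_a>0$.

Existence and uniqueness now follow from section \ref{sec:legendre}. On the solution,
\be
 \int\rd t\,\cL=\frac1c\int_\Omega\rd^2u\,E=\mu-\cJ_*=2\cJ_*\,,
\ee
and \eqref{VJ} gives \eqref{main}.

The proof also explains the absence of baryonic dependence in the $\U(N)$ theory. There $\xi_j=m_X=0$ freezes $\bar\lambda=0$, and \eqref{psi} depends on the R-charges only through the Reeb vector.

\subsection{Compactifying on a Riemann surface}\label{sec:index}

The fluxes $\fn$ obey the same linear relations as the R-charges, with $\fn_z+\fn_w=2-2\fg$. We extend $F_{S^3}$ to a homogeneous function of degree two by dropping the condition $\Delta_z+\Delta_w=2$ in \eqref{func}, keeping $c=\Delta_z\Delta_w$. Sections \ref{sec:legendre} and \ref{sec:compare} did not use that condition. The extension is differentiable, because the minimum in \eqref{min} is unique up to scaling and gauge transformations.

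\emph{The saddle point above is a large-$N$ Bethe vacuum, and its contribution to the twisted index is}
\be\label{index}
 \boxed{\ \log|Z_{\Sigma_\fg\times S^1}|=-\frac12\,\fn\cdot\frac{\partial F_{S^3}}{\partial\Delta}\,.\ }
\ee
For the toric cones \eqref{fan}, this is the gravitational entropy function of \cite{HZ}, with arbitrary mesonic and baryonic fluxes.

To derive \eqref{index}, write the gauge fugacities as $e^{\pi\sigma}$ and the flavor fugacities as $e^{\ii\pi\Delta}$. At gauge flux $\fm$, the integrand of the index \cite{BZ,CK} has modulus
\be\label{integrand}
 \exp\Bigl[\pi\,{\rm Re}\Bigl(\sum_jk_j\Tr\fm_j\sigma_j+N\sum_X\fn_X^{\rm top}\sigma_X\Bigr)\Bigr]
 \prod_{e,\varpi}\Bigl|2\sin\frac\pi2\bigl(\Delta_e-\ii\varpi(\sigma)\bigr)\Bigr|^{\fn_e-\varpi(\fm)-1+\fg}\,.
\ee
The Bethe equations state that the integrand is independent of $\fm$. Each solution contributes the integrand times $(\det\mathbb B)^{\fg-1}$, where $\mathbb B$ is the Jacobian of the equations.

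It was shown in \cite{HZ16} that, on the ansatz \eqref{ansatz}, the twisted superpotential of a non-chiral quiver with flavors is proportional to the $S^3$ functional. The scalars $\sigma_X$ replace $t$ by $t-m_X$ in the quark terms of both, and the trace constraints are the same. It remains to check the equation for $\U(1)_X$. Its topological fugacity is $e^{-\ii\pi N\Delta_X^{\rm top}}$. For each flavor and each eigenvalue, the ratio of the two sines tends to $e^{\frac{\ii\pi}2\Delta_X(t)\sgn(m_X-t)}$. At leading order the equation is
\be
 \exp\Bigl[\ii\pi N\Bigl(\frac{r_X}2\int\rd t\,\rho\,\Delta_X(t)\sgn(m_X-t)-\Delta_X^{\rm top}\Bigr)\Bigr]=1\,,
\ee
and it is solved by \eqref{beq}.\footnote{We take the branch on which this exponent and the traces $\Tr\sigma_j$ vanish. Other branches correspond to other R-charges $\Delta$ that describe the same fugacities.}

We now evaluate \eqref{integrand}. For the two-index fields the long-range terms cancel as before, and the short-range terms follow from
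\be
 \int\rd s\,\Bigl[\log\bigl|2\sin\tfrac\pi2(\Delta-\ii s)\bigr|-\tfrac\pi2|s|\Bigr]=-\frac\pi2(\Delta-1)^2+\frac\pi6\,.
\ee
Let $\delta$ be the variation $\delta\Delta=\fn$, $\delta y_j=-\fm_j$, at fixed $\rho,m_X,\xi_j$. Let $\omega=\frac12(\Delta_z+\Delta_w)$, so that $\omega=1$ and $\delta\omega=1-\fg$. The exponents in \eqref{integrand} are $\delta(\Delta_e(t)-\omega)$, and they sum to zero over the two-index fields. These fields therefore contribute
\be
 -\frac\pi6N^{3/2}\int\rd t\,\rho^2\,\delta\sum_e\bigl(\Delta_e(t)-\omega\bigr)^3
 =-\frac\pi2N^{3/2}\int\rd t\,\rho^2\,\delta\Bigl(c\sum_j\frac{\alpha_j\beta_j}{D_j}\Bigr)\,,
\ee
by the homogeneous form of \eqref{cubic}. The quarks and the classical terms contribute $-\pi N^{3/2}\int\rho\,\delta\cU$.

There is one more contribution, from the tails where a local R-charge $\Delta_X(t)$ vanishes \cite{BHZ,HZ16}. There the argument of the diagonal sine is exponentially small, of size $e^{-\pi N^{1/2}Y_X(t)}$. Each such sine appears in \eqref{integrand} with exponent $\delta\Delta_X(t)-1+\fg$, and its inverse appears once in $\det\mathbb B$. This counting needs the saturated links not to close into a loop. That holds here, because at least one $p_j$ lies inside every interior slice of $\Omega$. The abelian factors and trace constraints change only finitely many rows and columns of $\mathbb B$, and do not contribute at order $N^{3/2}$. Collecting all terms,
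\be\label{var}
 \log|Z_{\Sigma_\fg\times S^1}|=-\pi N^{3/2}\,\delta\int\rd t\,\Bigl[\cL+\rho\sum_XY_X\Delta_X(t)\Bigr]\,,
\ee
with $Y_X$ held fixed.

Independence of $\fm$ identifies the $Y_X$ as the Lagrange multipliers for the inequalities in \eqref{alpha}. Explicitly, $Y_{A_j}$ is the distance by which $p_j$ lies below the slice of $\Omega$, and $Y_{B_j}$ is the distance by which it lies above. Both are nonnegative, as required. The integral in \eqref{var} is then stationary in all its variables, subject to $\int\rho=1$. Its explicit variation equals the variation of its critical value $F_{S^3}/(2\pi N^{3/2})$. This is \eqref{index}.

\section{Examples}\label{sec:ex}

We start with three toric examples of \cite{HZ}, and then treat a non-toric one.

\subsection{The flavored $\bC^3$ quiver}\label{sec:C3}

Take $G=1$, with $r_X$ flavors for each of the three adjoints $X=A,B,\Phi$. With $\kappa=\Delta_A\Delta_B\Delta_\Phi$, we have
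\be\label{LC3}
 \cL=\frac\kappa2\rho^2+\rho\,\cU\,,\qquad
 \cU=\sum_Xr_X\bigl[\Delta_{X^+}(t-m_X)_++\Delta_{X^-}(m_X-t)_+\bigr]\,.
\ee
The solution is $\kappa\rho=(\mu-\cU)_+$, and $\cJ=\frac\kappa2\int\rho^2$. Use $\theta=\int_{-\infty}^t\rho$ as a coordinate. By \eqref{beq}, $m_X$ sits at $\theta_X=\Delta_{X^+}/\Delta_X$. The equation $\partial_\theta(\frac\kappa2\rho^2)=-\partial_t\cU$ then integrates to
\be
 \frac\kappa2\rho^2=Q(\theta)\equiv\sum_Xr_X\min\bigl(\theta\Delta_{X^-},\,(1-\theta)\Delta_{X^+}\bigr)\,.
\ee
We obtain one formula for all positive R-charges,
\be\label{FC3}
 \boxed{\ F_{S^3}=2\pi N^{3/2}\sqrt{2\Delta_A\Delta_B\Delta_\Phi}\int_0^1\rd\theta\,\sqrt{Q(\theta)}\,.\ }
\ee
Since $Q$ is piecewise linear, for generic charges this is a sum over its kinks,
\be
 F_{S^3}=\frac{4\sqrt2\,\pi}3N^{3/2}\sum_X\sqrt{\kappa\,Q(\theta_X)^3}\,\Bigl(\frac1{Q'(\theta_X-0)}-\frac1{Q'(\theta_X+0)}\Bigr)\,.
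\ee

In the notation of \cite[Sec.~3.2]{HZ}, the pairs $(\Delta_{X^-},\Delta_{X^+})$ are $(\Delta_i,\Delta_{i+3})$, $i=1,2,3$. In the chamber
\be
 \frac{\Delta_4}{\Delta_1}\le\frac{\Delta_5}{\Delta_2}\le\frac{\Delta_6}{\Delta_3}\,,
\ee
the three terms are the three square roots found there, now with definite signs. The other five orderings of the $m_X$ give the other five triangulations of the toric diagram.

\subsection{The $\cC\times\bC$ geometry}\label{sec:con}

This is the case $r_A=r_B=1$, $r_\Phi=0$. In the notation of \cite[Sec.~3.1]{HZ}, the vertices $B^-,B^+,A^-,\Phi,A^+$ are $1,\dots,5$. For $\Delta_1\Delta_5\le\Delta_2\Delta_3$, \eqref{FC3} gives
\be
 F_{S^3}=\frac{4\sqrt2\,\pi}3N^{3/2}\sqrt{\Delta_4}\ \frac{\Delta_1^{3/2}\sqrt{\Delta_{25}\Delta_{35}}-\Delta_5^{3/2}\sqrt{\Delta_{12}\Delta_{13}}}{\Delta_1-\Delta_5}\,,
\ee
where $\Delta_{ab}=\Delta_a+\Delta_b$. This is the expression of \cite{HZ} for their first resolution. For $\Delta_1\Delta_5\ge\Delta_2\Delta_3$ the pairs $(1,5)$ and $(2,3)$ are exchanged, which gives the second resolution. The flop occurs when $m_A$ crosses $m_B$.

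On the symmetric locus $\Delta_{1}=\Delta_5=\frac12\Delta_A(1+x)$, $\Delta_{2}=\Delta_3=\frac12\Delta_A(1-x)$, the graph of $Q$ is a trapezoid, and
\be\label{Fcon}
 F_{S^3}=\frac{4\pi}3N^{3/2}\sqrt{\Delta_A^3\Delta_4}\,\phi(x)\,,\qquad
 \phi=\Bigl(1+\frac{|x|}2\Bigr)\sqrt{1-|x|}=1-\frac38x^2-\frac18|x|^3+\cdots\,.
\ee
The flop is thus a third-order phase transition, and the superconformal point lies on the wall. The result is even in $x$, as the symmetry $A\leftrightarrow B$ of the quiver requires. Neither resolution alone gives an even function.

\subsection{The cone over $Q^{1,1,1}$}

Take $G=2$, $f_1=z$, $f_2=w$, $r_{A_1}=r_{B_2}=1$ and $n_1=n_2=\frac12$. The two polygons are opposite unimodular triangles, and \eqref{fan} is the octahedron of $Q^{1,1,1}$. Equation \eqref{main} applies to all six R-charges.

For purely baryonic charges, opposite vertices $a,\bar a$ have the same R-charge $\delta_a$, with $\delta_1+\delta_2+\delta_3=1$. The toric polytope is then a box with sides $l_a=-\lambda_a-\lambda_{\bar a}$. Hence $\cJ=l_1l_2l_3$ and $\mu=\sum_a\delta_al_a$. The minimum in \eqref{min} follows from the inequality of arithmetic and geometric means:
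\be
 F_{S^3}=4\pi N^{3/2}\sqrt{\delta_1\delta_2\delta_3}\,.
\ee
This is the function matched in \cite{HZ} to the prepotential of the black holes of \cite{HPZ}.

\subsection{Tri-Sasakian manifolds and $N^{0,1,0}$}\label{sec:N010}

For $f_j=z-n_jw$, with distinct integers $n_j$ and no flavors, the cone \eqref{CY} is the hyperk\"ahler moduli space of the necklaces of \cite{JT}. Its link is a smooth tri-Sasakian manifold with $b_2=G-2$ \cite{BGMR}. Equations \eqref{main} and \eqref{index} include all $G-2$ baryonic charges.

The simplest non-toric example is $N^{0,1,0}$. It can also be obtained from $G=2$, $n_1=0$, $n_2=1$, by adding one flavor for $X=w$ \cite{GJ}. There are three blocks, each a segment, and $c=D_I=1$. Assign R-charge $\frac12(1+x)$ to the vertices $A_1,B_2,w^-$, and $\frac12(1-x)$ to the other three. Then
\be
 E=\frac{1+x}2\,\zeta+\sum_{I=1}^3(-e_I)_+\,,\qquad e_I=(p-\xi_1,\ \ t-p+\xi_2,\ \ m_w-t)\,,
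\ee
where $\zeta=\sum_Ie_I$ is the baryonic modulus.

For $\zeta\ge0$, the hexagon $\sum_I(-e_I)_+\le l$ has area $\frac12\zeta^2+3\zeta l+3l^2$. Integrate this up to $l_-=\mu-\frac12(1+x)\zeta$, and set $l_+=l_-+\zeta$. We find
\be\label{flag}
 \cJ=\frac12\,l_+l_-(l_++l_-)\,,\qquad\mu=\frac{1+x}2\,l_++\frac{1-x}2\,l_-\,.
\ee
By symmetry this also holds for $\zeta\le0$. The orbit space of the Reeb vector is the flag manifold $\mathbb F\subset\mathbb P^2\times\mathbb P^2$, whose hyperplane classes satisfy $H_\pm^3=0$ and $H_\pm^2H_\mp=1$. Thus $\cJ=(l_+H_++l_-H_-)^3/3!$, which checks \eqref{master} in a non-toric case.

The Legendre equations are $2l_+l_-+l_\mp^2=1\pm x$. With $s=l_++l_-$ and $R=\sqrt{1+3x^2}$, their solution is
\be\label{flagsol}
 s^2=\frac23(1+R)\,,\qquad l_--l_+=\frac{2x}s\,,\qquad l_+l_-=\frac{2-R}3\,.
\ee
Therefore
\be\label{FN}
 \boxed{\ F_{S^3}=\frac{2\sqrt2\,\pi}{3\sqrt3}\,N^{3/2}\,(2-R)\sqrt{1+R}\,.\ }
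\ee
At $x=0$ this is $4\pi N^{3/2}/(3\sqrt3)$, as required by ${\rm Vol}(N^{0,1,0})=\pi^4/8$.

\section{Black holes with baryonic fluxes}\label{sec:BH}

We now extremize the index for purely baryonic fluxes and $\fg>1$. The first example tests \eqref{index} against gravity beyond the toric case. The second shows how the fluxes select a resolution.

\subsection{Magnetic black holes in AdS$_4\times N^{0,1,0}$}

Give flux $\fn_\pm=\frac12(1-\fg)(1\pm\fb)$ to the vertices of R-charge $\frac12(1\pm x)$. The $\SU(3)$ isometry makes it consistent to vary only $x$. By homogeneity, \eqref{index} becomes
\be
 \cI=(\fg-1)\Bigl[F_{S^3}+\tfrac12(\fb-x)F_{S^3}'\Bigr]\,.
\ee
This is stationary when $\fb=x-F_{S^3}'/F_{S^3}''$. From \eqref{FN}, $F_{S^3}'/F_{S^3}''=2Rx/(1+R)$. Hence
\be\label{SN}
 \fb=-x\,\frac{R-1}{R+1}\,,\qquad
 S_{\rm BH}=(\fg-1)\,\frac{\sqrt2\,\pi}{3\sqrt3}\,N^{3/2}\,\frac{R^2-R+4}{\sqrt{1+R}}\,.
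\ee

On the gravity side, the horizon is a circle bundle over $\Sigma_\fg\times\mathbb F$, and the conditions of \cite{CGMS} reduce to intersection numbers on this base. The constraint is $c_1^2J^2=0$. The flux through a divisor is proportional to its intersection with $c_1J^2/2$, and the entropy is proportional to $c_1J^3/3!$.

Let $\Sigma$ be the unit class of the Riemann surface. Then $\frac12c_1=(1-\fg)\Sigma+H_++H_-$, and we write $J\propto\mathsf A\Sigma+l_+H_++l_-H_-$. Normalizing the flux through $\mathbb F$ to one gives $(\partial_{l_+}+\partial_{l_-})\cJ=1$, which is solved by \eqref{flagsol} with $x$ a free parameter. The constraint gives $\mathsf A=2(\fg-1)/(3s)$. In the conventions of \cite{HZ}, the fluxes through $H_\pm$ are
\be
 -\fn_\pm=\tfrac12(1-\fg)(1\pm x)+\mathsf A\,(s+l_\mp)\,.
\ee
Their difference reproduces the first equation in \eqref{SN}. The entropy, normalized to equal $(\fg-1)F_{S^3}$ at $x=0$, is
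\be
 2\pi N^{3/2}\bigl[\mathsf A+(1-\fg)\cJ\bigr]=2\pi N^{3/2}(\fg-1)\,\frac{R^2-R+4}{9s}\,.
\ee
This reproduces the second.

\subsection{Magnetic black holes for $\cC\times\bC$}

Take the fluxes considered in \cite[Sec.~3.1.1]{HZ},
\be
 \fn_{1}=\fn_5=\tfrac38(1-\fg)(1+\fb)\,,\qquad\fn_{2}=\fn_3=\tfrac38(1-\fg)(1-\fb)\,,\qquad\fn_4=\tfrac12(1-\fg)\,.
\ee
By symmetry we may restrict to the locus \eqref{Fcon}. With $\gamma=2\Delta_A/(3\Delta_4)$ and $F_0=\frac{\sqrt6}4\pi N^{3/2}$,
\be
 \cI=(\fg-1)F_0\,\frac{\sqrt\gamma}{1+3\gamma}\,\bigl[(3+\gamma)\phi+2(\fb-x)\phi'\bigr]\,.
\ee
Using $\phi'/\phi''=2x(1-|x|)/(2-|x|)$, the equations for $x$ and $\gamma$ reduce to
\be
 \fb=x\,\frac{1-\gamma(1-|x|)}{2-|x|}\,,\qquad(\gamma-1)^2=\gamma^2x^2\,.
\ee
The root $\gamma=1/(1-|x|)$ forces $\fb=0$. For $\fb\neq0$ we must take $\gamma=1/(1+|x|)$, and then
\be\label{Scon}
 \fb=\frac{2x|x|}{(1+|x|)(2-|x|)}\,,\qquad
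 S_{\rm BH}=(\fg-1)F_0\,\frac{2+|x|}{2-|x|}\sqrt{\frac{1-|x|}{1+|x|}}\,.
\ee

The map $x\mapsto\fb$ is an increasing bijection of $(-1,1)$. For each $0<|\fb|<1$ there is thus exactly one critical point on this locus, and the sign of the baryonic flux decides which resolution it belongs to. At the level of the entropy function, this answers the question raised in \cite{HZ}: the two resolutions describe different black holes, with opposite baryonic flux. The entropy \eqref{Scon} differs from the one given there, which was obtained with $\gamma=1$ held fixed. No symmetry protects $\gamma$, so it must be varied too.

\section{Discussion and outlook}\label{sec:disc}

We have derived the generalized free energy of \cite{HZletter,HZ}, and the associated static entropy function, from flavored necklace quivers. The baryonic K\"ahler moduli are the multipliers of the $\SU(N)$ constraints and the scalars of the gauged flavor symmetries. The derivation applies equally to toric and non-toric cones. It yields the single-valued formula \eqref{min}, in which no sign or resolution has to be chosen.

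Several cases remain open. Chiral quivers such as the one for $M^{1,1,1}$ lie outside our class, and their long-range forces need the methods of \cite{Hosseini25,CKKS,XZhang}. For necklaces with repeated $f_I$, such as the SPP model of \cite{HZ}, we reach only the baryonic directions that are visible in the Lagrangian.

It would also be natural to treat rotating and accelerating black holes, by combining the gauge group \eqref{gauge} with the large-$N$ factorization of the spindle index \cite{CHMPZ}. Since the two blocks are evaluated at different R-charges, they could lie in different chambers. It would be interesting to know whether supergravity solutions of this kind exist.

\appendix

\section{Estimating the one-node matrix integral}

For the theories of sections \ref{sec:C3} and \ref{sec:con}, the integrand of \eqref{Z} is positive. We prove that
\be\label{rig}
 -\log Z_{S^3}=F+O(N\log N)\,,
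\ee
where $F$ is the right-hand side of \eqref{FC3}.

\paragraph{The energy.}
By \eqref{ell}, the quarks and the topological terms give each eigenvalue the potential $2\pi\cU(\sigma_i)+O(1)$. Here $\cU$ is \eqref{LC3} with $m_X$ replaced by $\sigma_X$. Translation invariance lets us drop the trace constraint and fix one $\sigma_X$ instead. Up to a factor $e^{O(N\log N)}$, the partition function is then $\int e^{-H}$, with
\be
 H=\sum_{i<i'}W(\sigma_i-\sigma_{i'})+2\pi\sum_i\cU(\sigma_i)\,,\qquad
 W(s)=4\int_0^\infty\frac{\rd k}k\,\frac{\prod_X\sinh\Delta_Xk}{\sinh^2k}\,\cos2sk\,.
\ee
The product runs over the three adjoints. The formula for $W$ follows from
\be
 \ell(x)=\int_0^\infty\frac{\rd k}k\Bigl(\frac{\sinh2xk}{2\sinh^2k}-\frac xk\Bigr)\,,\qquad
 \sinh2k-\sum_X\sinh2(1-\Delta_X)k=4\prod_X\sinh\Delta_Xk\,.
\ee
The kernel $W$ is positive definite, decays exponentially, and has $\int W=2\pi\kappa$.

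For given $\sigma_X$, let $\varrho=(\mu'-\cU)_+/\kappa$ be the density of mass $N$ that minimizes $H_0=\pi\kappa\int\varrho^2+2\pi\int\varrho\,\cU$. We have $H_0\ge F$, with equality at the saddle point. Indeed, \eqref{slice} gives $\int\cL\ge\mu-\cJ$ for any $\mu$, and by \eqref{min} this is at least $2\cJ_*$ when $\mu=3\cJ_*$. The density $\varrho$ is Lipschitz uniformly in $N$ and $\sigma_X$, and hence $\varrho=O(N^{1/2})$.

\paragraph{Upper bound on $Z_{S^3}$.}
Define $W_N$ by inserting $e^{-2k/N}$ in the integral for $W$. This is convolution with a Cauchy kernel of width $1/N$. The kernel $W_N$ is positive definite, and
\be
 W_N(0)=O(\log N)\,,\qquad W_N*\varrho=2\pi\kappa\varrho+O(1)\,,\qquad W\ge W_N-O(1/N)\,.
\ee
For the last estimate, subtract $\log(1+s^{-2})$ from $W$. The remainder has an exponentially decaying Fourier transform, so smoothing changes it by $O(1/N)$. The logarithm becomes $\log\frac{s^2+(1+1/N)^2}{s^2+1/N^2}$, which exceeds it by at most $2/N$.

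Apply positive definiteness to the measure $\sum_i\delta_{\sigma_i}-\varrho$. Using $\kappa\varrho+\cU\ge\mu'$, we obtain
\be
 H\ \ge\ 2\pi\sum_i\bigl(\kappa\varrho+\cU\bigr)(\sigma_i)-\pi\kappa\int\varrho^2-O(N\log N)\ \ge\ H_0-O(N\log N)\,.
\ee
Applying it to $\sum_i\delta_{\sigma_i}$ alone gives $H\ge2\pi\sum_i\cU(\sigma_i)-O(N\log N)$. We combine the two bounds with weights $1-1/N$ and $1/N$. Since $\cU(\sigma)\ge\text{const}\cdot\sum_X|\sigma-\sigma_X|$, the integral of $\exp[-\frac{2\pi}N\sum_i\cU(\sigma_i)]$ is $e^{O(N\log N)}$. Hence $-\log Z_{S^3}\ge F-O(N\log N)$.

\paragraph{Lower bound on $Z_{S^3}$.}
Restrict the unfixed $\sigma_X$ to a unit box around their saddle point values. Apply Jensen's inequality with the $\sigma_i$ drawn independently from the saddle point density $\varrho/N$. Since $W*\varrho=2\pi\kappa\varrho+O(1)$, the mean of $H$ is $F+O(N)$. The entropy of the product measure is $O(N\log N)$. Hence $-\log Z_{S^3}\le F+O(N\log N)$, which proves \eqref{rig}.

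\end{document}
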